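\documentclass{elsart1p}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{frontmatter}
\title{Causal Order Determines Sub-Lorentzian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The causal order of a strongly causal space-time of dimension at least three determines its topology, its smooth structure, and its metric up to a conformal factor. We prove this theorem of Hawking, King, McCarthy and Malament in sub-Lorentzian geometry, where causal curves are tangent to a bracket generating distribution. If the rank of the distribution is at least three, then every order isomorphism is a smooth conformal diffeomorphism. Nothing is assumed about the growth vector or about abnormal curves. In rank two the same holds for equiregular distributions, and it can fail at singular points. In every rank, a bijection preserving the sub-Lorentzian distance is a smooth isometry. As an application we find all causal automorphisms of the universal sub-Lorentzian anti-de Sitter space.
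\end{abstract}

\begin{keyword}
Sub-Lorentzian geometry, causal order, conformal map, abnormal curve, Hamiltonian system, anti-de Sitter space
\MSC Primary: 53C50, 53C17; Secondary: 49K15, 83C75
\end{keyword}
\end{frontmatter}

\section{Introduction}

Much of Lorentzian geometry is encoded in one binary relation: an event either can or cannot send a signal to another. The model example is the Minkowski space $\R^{1,n-1}$. For $n\geq3$, a bijection preserving this relation in both directions is a Poincar\'e transformation followed by a dilation, although not even continuity is required of it~\cite{Al,Ze}. For $n=2$ this is false, since each lightlike coordinate may be changed by any increasing homeomorphism. Hawking, King and McCarthy~\cite{HKM}, Malament~\cite{Mal} and Levichev~\cite{Lev} passed to curved space-times. They showed that, under a mild causality condition and for $n\geq 3$, the order determines the topology, the smooth structure and the conformal class of the metric. This theorem underlies the approaches to relativity that take the order as the primary object, see~\cite{Br}. Our aim is to prove it when signals are subject to a non-holonomic constraint.

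Let us be more precise. A sub-Lorentzian manifold carries a bracket generating distribution $\D$ with a Lorentzian metric on it. We write $p\leq q$ if a future-directed causal curve tangent to $\D$ leads from $p$ to $q$. Let $F$ be a bijection between two strongly causal sub-Lorentzian manifolds of dimension at least three, such that $p\leq q$ if and only if $F(p)\leq F(q)$. We prove the following.
\begin{itemize}
\item[$\bullet$] $F$ is a homeomorphism, and the two distributions have the same rank $k$ (Theorems~\ref{top} and~\ref{main}).
\item[$\bullet$] If $k\geq3$, then $F$ is a $C^\infty$ diffeomorphism which maps one distribution conformally onto the other (Theorem~\ref{main}).
\item[$\bullet$] If $k=2$, the same is true on an open dense set. This set contains every point $x$ such that $[\D,\D]\not\subset\D$ both at $x$ and at $F(x)$ (Theorem~\ref{two}). At other points it can fail.
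\end{itemize}
We deduce that a bijection preserving the sub-Lorentzian distance is a smooth isometry, in every rank and dimension (Theorem~\ref{iso}). A local version needs no causality condition (Corollary~\ref{loc}). The global statements assume strong causality, as in~\cite{HKM}. We do not treat the weaker distinguishing condition of~\cite{Mal}.

The classical proof uses that the boundary of the causal future is locally a smooth cone, swept out by lightlike geodesics which can be recognized from the order. This breaks down under a constraint. The boundary may contain broken lightlike curves and even timelike curves, and all lightlike geodesics through a point may be abnormal. We first show that for $k\geq3$ a generic lightlike geodesic has only one extremal lift. This gives pieces of light cones which are smooth in both manifolds, and so $F$ is smooth on a dense set. The maximum principle then carries smoothness across the remaining points. In rank two the main difficulty is to distinguish lightlike curves from timelike abnormal ones by the order alone.

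Causality in sub-Lorentzian geometry was first studied systematically by Grochowski~\cite{Gr1,Gr2}. Chang, Markina and Vasil'ev~\cite{CMV} introduced the sub-Lorentzian anti-de Sitter space; its geodesics and causal futures were investigated further in~\cite{GV,Pod}. For the Heisenberg group see~\cite{BRZ,SS}. Markina and Wojtowytsch~\cite{MW} compared the manifold topology with the topologies defined by causal diamonds. Isometries and conformal maps, assumed to be smooth, were studied in~\cite{GK,GMW}, and Beden~\cite{Bed} recovered a left-invariant structure on a given Lie group from its distance. To our knowledge, smoothness of causal isomorphisms was not known for any non-integrable distribution. The closest sub-Riemannian results are the smoothness of isometries of equiregular manifolds~\cite{CL} and Agrachev's theorem on points of smoothness of the distance~\cite{Ag}. Our Proposition~\ref{dense} is a lightlike counterpart of the existence of ample geodesics~\cite{ABR}. The use of light signals as coordinates, together with a functional equation for them, goes back to Hawking, see~\cite{HKM}.

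The paper is arranged as follows. In Section~2 we recover the topology from the order. Section~3 sets up the Hamiltonian formalism. Sections~4--6 deal with distributions of rank at least three, and Section~7 with those of rank two. In Section~8 we apply the results to isometries and to anti-de Sitter space.

\section{Causal curves and the causal order}

Manifolds are Hausdorff and second countable, and smooth means $C^\infty$.

\begin{definition}
A {\it sub-Lorentzian manifold} is an $n$-dimensional manifold $M$ with a smooth bracket generating distribution $\D$ of constant rank $k$, $2\leq k\leq n$, a smooth Lorentzian metric $\langle\cdot,\cdot\rangle$ on $\D$, and a time orientation.
\end{definition}

A {\it causal curve} is a non-constant absolutely continuous curve whose velocity lies almost everywhere in the closed future cone of $\D$. We write $p\leq q$ if $p=q$ or a causal curve leads from $p$ to $q$. Put $J^+(p)=\{q:p\leq q\}$ and $J^-(q)=\{p:p\leq q\}$. The {\it distance} $\tau(p,q)$ is the supremum of the lengths $\int\sqrt{-\langle\dot\gamma,\dot\gamma\rangle}$ of these curves, and is zero if there are none. A set is {\it causally convex} if it contains every causal curve whose ends it contains. The manifold is {\it strongly causal} if causally convex open sets form a base of its topology.

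Objects on a second manifold $M'$ are marked by primes; derivatives are marked by dots. A bijection $F:M\to M'$ is a {\it causal isomorphism} if $p\leq q$ is equivalent to $F(p)\leq F(q)$. A local diffeomorphism is {\it conformal} if it maps $\D$ onto $\D'$, multiplies the metric by a positive function, and preserves the time orientation.

Let $X_0,\dots,X_{k-1}$ be a local orthonormal frame of $\D$ with $X_0$ timelike and future-directed. We always parametrize causal curves so that
\begin{equation}\label{sys}
\dot\gamma=X_u(\gamma),\qquad X_u=X_0+\sum_{i=1}^{k-1}u_iX_i,\qquad |u(t)|\leq1 .
\end{equation}
The function $u$ is the {\it control}, and the length of the parameter interval is the {\it duration}. Near any point there is a chart whose first coordinate satisfies $X_ux^0\geq c>0$ for all $|u|\leq1$, and in which the $X_u$ are bounded. Such a chart, regarded as a manifold, is strongly causal, because all its cones lie in one constant pointed cone.

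We call a causally convex open set $V$ {\it elementary} if it is relatively compact in such a chart. Durations of causal curves in $V$ are bounded. By Filippov's compactness argument~\cite[Ch.~10]{AS}, a sequence of causal curves whose ends converge in $V$ has a subsequence converging uniformly, with weakly converging controls, to a causal curve or a point. In particular, the relation $\leq$ is closed in $V\times V$.

We shall use Krener's theorem in the following form~\cite[Theorem~8.1 and its proof]{AS}. Given a bracket generating family of vector fields and a point $p$, there are fields $Z_j$ of the family and arbitrarily small positive times $t_j$ at which the map $(t_1,\dots,t_n)\mapsto e^{t_nZ_n}\circ\dots\circ e^{t_1Z_1}(p)$ has rank $n$.

Let us write $p\prec q$ if $(p,q)$ is an interior point of the relation $\leq$. In Lorentzian geometry this is the chronological relation. Here it can be strictly smaller.

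\medskip\noindent{\bf Example 1.} On $\R^3$ take $\D=\ker(dz-x^2dt)$ with the metric $-dt^2+dx^2$. The coordinate $z$ does not decrease along causal curves. The $t$-axis is timelike, but it is the only causal curve joining its points, and no two of them are related by~$\prec$.

\begin{lemma}\label{prec}
\begin{itemize}
\item[1.] If $p\leq q\prec r$ or $p\prec q\leq r$, then $p\prec r$.
\item[2.] Every neighborhood of $p$ contains points $q,r$ with $q\prec p\prec r$.
\item[3.] The set $\{q:p\prec q\}$ is the interior of $J^+(p)$, and its complement in $J^+(p)$ is nowhere dense. The same holds for the past.
\end{itemize}
\end{lemma}

\begin{pf}
The control of a causal curve from $p$ to $q$ defines a local diffeomorphism $\Psi$ with $\Psi(p)=q$ and $x\leq\Psi(x)$. This gives the first assertion. The second one follows from Krener's theorem for the fields $X_u$, or $-X_u$, with constant $u$. If $q$ is interior to the closure of $J^+(p)$, then by the second assertion the open set $\{r:r\prec q\}$ meets $J^+(p)$. Hence $p\prec q$, which proves the third assertion.\qed
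\end{pf}

\begin{theorem}\label{top}
Let $M,M'$ be strongly causal, and let $F:M\to M'$ be a causal isomorphism or a bijection preserving the distance. Then $F$ is a homeomorphism, and $p\prec q$ if and only if $F(p)\prec F(q)$.
\end{theorem}

\begin{pf}
Let $R$ denote the relation $\leq$ in the first case and the relation $\tau>0$ in the second. Then $F$ and $F^{-1}$ preserve $R$. Moreover, $p\prec q$ implies $pRq$, which implies $p\leq q$; and $p\leq q$, $qRr$ imply $pRr$.

Fix a countable dense set $Q\subset M'$. Call $z\in M$ generic if $z\leq F^{-1}(b)$ implies $z\prec F^{-1}(b)$ for all $b\in Q$. Generic points are dense by Lemma~\ref{prec} and Baire's theorem. Let $z$ be generic and let $V'$ be an elementary neighborhood of $w=F(z)$. Choose in $V'$ points $a_j\to w$ and $b\in Q$ with $a_j\prec a_{j+1}\prec w\prec b$. Then $c_j=F^{-1}(a_j)$ and $d=F^{-1}(b)$ satisfy $c_j\leq c_{j+1}\leq z\prec d$.

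We claim that $c_j\to z$. If not, some elementary neighborhood $V$ of $z$ contains no $c_j$. Take causal curves from $c_j$ to $z$, and let $y_j$ be the initial points of their final arcs of a fixed small duration. Along a subsequence $y_j\to y\in V$, where $y\leq z$ and $x^0(y)<x^0(z)$. As $y\prec d$, there are points arbitrarily close to $y$ with $y\prec y^1\prec y^2\prec d$. For every $i$ and large $j$ we have $c_i\leq y_j\prec y^1$. Hence $a_i\leq F(y^1)\leq b$. Thus $F(y^1)\in V'$, and in the limit $w\leq F(y^1)$. It follows that $wRF(y^2)$, so $z\leq y^2$. Letting $y^2\to y$ we get $z\leq y$, a contradiction.

Now let $p\prec q$, and choose a generic $z$ with $p\prec z\prec q$. Then $p\prec c_j$ for large $j$, so $F(p)\leq a_j\prec w\leq F(q)$ and $F(p)\prec F(q)$. The same applies to $F^{-1}$. By strong causality and Lemma~\ref{prec}, the causally convex sets $\{x:p\prec x\prec q\}$ form a base of the topology. So $F$ is a homeomorphism.\qed
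\end{pf}

Up to the end of Section~7, $F$ is a causal isomorphism of strongly causal manifolds. The dimensions agree by Theorem~\ref{top}. Smoothness is a local question, so we replace $M$ and $M'$ by a small elementary set and its image, which is elementary too. Denote by $G$ the open set of points near which $F$ is a smooth diffeomorphism, and put $G'=F(G)$. The homeomorphism $F\times F$ maps
$$\Sigma=\{(p,q):\ p\leq q,\ p\neq q,\ p\not\prec q\}$$
onto $\Sigma'$.

\begin{lemma}\label{curves}
$F$ maps causal curves onto causal curves, and it is conformal on $G$.
\end{lemma}

\begin{pf}
Take finer and finer partitions of a causal curve $\gamma$ and join the images of consecutive points by causal curves. A limit is a causal curve containing $F(\gamma)$ and having the same ends. It is a simple arc and $F(\gamma)$ is connected, so they coincide. Consequently, on $G$ the differential of $F$ maps the future cone onto the future cone, which is conformality.\qed
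\end{pf}

\section{Hamiltonian formalism}

For a covector $\lambda\in T^*M$ with base point $\pi\lambda$, put $h_i=\lambda(X_i)$ and $h=(h_1,\dots,h_{k-1})$. The covector is non-negative on the future cone when $h_0\geq|h|$. Let $\D^\perp$ be the annihilator of $\D$, and let
$$\N=\{\lambda:\ h_0=|h|>0\},\qquad u(\lambda)=-h/|h|.$$
A covector $\lambda\in\N$ vanishes on exactly one ray of the future cone, that of $X_{u(\lambda)}$. We call $u(\lambda)$ its {\it direction}. Denote by $\Phi^t$ the Hamiltonian flow of $h_0-|h|$ on $\N$. The projections of its trajectories are the {\it lightlike geodesics}. Up to parametrization they are the lightlike solutions for the usual Hamiltonian $\frac12(-h_0^2+|h|^2)$. The trajectories are the characteristics of the hypersurface $\N$, so they are preserved by the cotangent map $F_*$ over $G$.

Along a causal curve $\gamma$ with control $u$, covectors are {\it transported} by the flow of $X_{u(t)}$. This means that
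\begin{equation}\label{adj}
\frac{d}{dt}\,\mu(t)(Z)=\mu(t)\big([X_{u(t)},Z]\big)
\end{equation}
for every vector field $Z$. A {\it lift} of $\gamma$ is a non-zero transported covector $\mu(t)$ which is non-negative on the future cone and satisfies $\mu(\dot\gamma)=0$ almost everywhere. At each time a lift belongs either to $\D^\perp$ or to $\N$. On an interval where it belongs to $\N$, it is a trajectory of $\Phi^t$ and $\gamma$ is a lightlike geodesic.

\begin{lemma}\label{pmp}
Let $\gamma$ be a causal curve from $p$ to $q$.
\begin{itemize}
\item[1.] If $(p,q)\in\Sigma$, then $\gamma$ has a lift.
\item[2.] If a function $\varphi$, smooth near $q$ with $d\varphi(q)\neq0$, has a local minimum on $J^+(p)$ at $q$, then $\gamma$ has a lift ending with $d\varphi(q)$.
\end{itemize}
\end{lemma}

\begin{pf}
The first assertion is the maximum principle for trajectories ending on the boundary of the attainable set~\cite[Theorem~12.1]{AS}, with controls in the whole future cone. For the second, let $\mu$ be the transport of $d\varphi(q)$. Add $\varepsilon w(t)$ to the coefficients $(1,u)$ in~\eqref{sys}, where $w$ is bounded with values in the cone, or $w=-(1,u)$. The curve stays causal, and the final value of $\varphi$ changes by $\varepsilon\int\mu(\sum w_iX_i)\,dt+o(\varepsilon)$. All these integrals are non-negative, so $\mu$ is a lift.\qed
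\end{pf}

\begin{lemma}\label{bony}
Let $K$ be closed and $x\in\partial K$. Arbitrarily close to $x$ there is a point $y\in\partial K$ at which a smooth function $\varphi$ with $d\varphi(y)\notin\D^\perp$ has a local minimum on $K$.
\end{lemma}

\begin{pf}
Otherwise, near $x$, the normal of every coordinate ball touching $K$ from outside annihilates $\D$. By Bony's theorem~\cite{Bony}, a closed set is invariant under any Lipschitz vector field orthogonal to all such normals. So $K$ is locally invariant under horizontal fields, and by Chow's theorem it contains a neighborhood of $x$.\qed
\end{pf}

We call a smooth function $S$ {\it optical} if $dS\in\N$ everywhere. Its {\it rays} are the integral curves of $X_{u(dS)}$. They are lightlike geodesics with the lift $dS$. The function $S$ does not decrease along causal curves and is constant only along its rays. Hence, if $S$ is defined on an elementary set $V$, a ray segment in $V$ is the only causal curve between its ends, and the pair of its ends belongs to $\Sigma$.

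Let $\N(V)$ be the interior in $\N$ of the set of all values $dS(x)$, where $S$ is optical on $V$. It is invariant under $\Phi^t$ as long as the base point stays in $V$. Every $\lambda\in\N$ belongs to $\N(V)$ for a small elementary $V$. Indeed, the hypersurfaces $x^0=\mathrm{const}$ are non-characteristic for the equation $h_0(dS)=|h(dS)|$, and the solutions with linear initial data depend smoothly on these data.

We write $(\lambda,T)$ for the arc $\pi\Phi^t\lambda$, $0\leq t\leq T$, where $T>0$. Such an arc is {\it short} if it lies in an elementary set $V$ with $\lambda\in\N(V)$. Short arcs form an open set, their subarcs are short, and every covector of $\N$ lies in the interior of a short arc.

\begin{lemma}\label{supp}
Let $S$ be optical on an elementary set $V$, and let $\gamma\subset V$ be a ray segment ending at $p\in G$. Then $\gamma'=F(\gamma)$ has a lift $\mu'$ ending with $F_*dS(p)$. At each point $y'=\gamma'(t)$ we have, in coordinates,
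\begin{equation}\label{upper}
S(F^{-1}z)\leq S(F^{-1}y')+\mu'(t)(z-y')+O(|z-y'|^2).
\end{equation}
\end{lemma}

\begin{pf}
The function $S'=S\circ F^{-1}$ does not decrease along causal curves in $F(V)$. It is constant on $\gamma'$ and smooth near $F(p)$. So Lemma~\ref{pmp} gives the lift. Let $\Psi$ be the flow of the control of $\gamma'$ from time $t$ to the final time. Near $y'$ we have $S'\leq S'\circ\Psi$, with equality at $y'$. The right-hand side is smooth, and its differential at $y'$ is $\mu'(t)$.\qed
\end{pf}

\section{Lightlike geodesics for distributions of rank $k\geq3$}

Let $\lambda\in\N$, let $u(t)$ be the control of its geodesic, and let $\mu(t)$ be the transport of a covector $\mu\in T^*_{\pi\lambda}M$ along this geodesic. If $\mu(t)$ is a lift, then
\begin{equation}\label{prop}
h(\mu(t))+h_0(\mu(t))\,u(t)=0,
\end{equation}
that is, $\mu(t)$ and $\lambda(t)=\Phi^t\lambda$ are proportional on $\D$. Denote by $\ell_m(\lambda,\mu)$ the $m$-th derivative at $t=0$ of the left-hand side of~\eqref{prop}. It is linear in $\mu$ and smooth in $\lambda$. Put
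$$K^j_\lambda=\{\mu:\ \ell_0(\lambda,\mu)=\dots=\ell_j(\lambda,\mu)=0\},$$
and let $\N^*$ be the set of $\lambda$ such that $K^j_\lambda=\R\lambda$ for some $j$. This set is open. An arc starting with $\lambda\in\N^*$ has only one lift, up to a positive factor.

\begin{proposition}\label{dense}
If $k\geq3$, then $\N^*$ is dense in $\N$.
\end{proposition}

\begin{pf}
Suppose that an open set $\mathcal O\subset\N$ misses $\N^*$. After shrinking it, we find $j$ such that $K^j=K^{j+1}=K$ is a smooth bundle over $\mathcal O$ of constant rank $d\geq2$. Then $\ell_{j+1}$ is locally a linear combination of the components of $\ell_0,\dots,\ell_j$ with smooth coefficients. Since
$$\frac{d}{dt}\ell_m(\lambda(t),\mu(t))=\ell_{m+1}(\lambda(t),\mu(t)),$$
the vector $(\ell_0,\dots,\ell_j)$ satisfies a linear homogeneous differential equation. Hence $K$ is invariant under transport, and for $\mu\in K_\lambda$ and small $t$
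$$\mu(t)|_{\D}=c_\mu(t)\,\lambda(t)|_{\D}$$
with a smooth function $c_\mu$. The spaces $K^\circ_\lambda=K_\lambda\cap\D^\perp$ form a subbundle of rank $d-1$. Note also that if $\tilde\lambda\in\N$ generates the same curve as $\lambda$ for small $t\geq0$, then $\tilde\lambda\in K_\lambda$. We consider two cases.

\medskip
{\bf Case 1: $\dot c_\nu(0)=0$ for all $\lambda\in\mathcal O$ and $\nu\in K^\circ_\lambda$.} Since $c_\lambda\equiv1$, we get $\dot c_\mu(0)=0$ for all $\mu\in K_\lambda$. Applying this at each time, we see that $c_\mu$ is constant. So $K^\circ$ is invariant under transport.

Let $\alpha$ be an integral curve of $X_0$, and let $\Lambda$ be a small piece of the $n$-dimensional manifold of covectors in $\mathcal O$ over $\alpha$. Consider the map $e(\lambda,t)=\pi\Phi^t\lambda$ on $\Lambda\times(0,\delta)$, where $\delta$ is so small that all the arcs are short and their lifts stay in $\mathcal O$. Suppose that $e(\lambda,t)=e(\tilde\lambda,\tilde t)$ and $\pi\lambda\leq\pi\tilde\lambda$. The segment of $\alpha$ followed by the second arc is a causal curve joining the ends of the first arc, so the two curves coincide. As $\alpha$ is timelike, $\pi\lambda=\pi\tilde\lambda$, $t=\tilde t$, and $\tilde\lambda\in K_\lambda$. Thus the fibers of $e$ have dimension at most $d$. On an open set where the rank of $e$ is constant, it is at least $n+1-d$.

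Let $\delta x(t)$ be an infinitesimal variation within this family of geodesics, with control variation $\delta u$. For $\nu\in K^\circ_\lambda$ we have
$$\frac{d}{dt}\,\nu(t)(\delta x(t))=\nu(t)\Big(\sum\delta u_iX_i\Big)=0 .$$
Also $\nu(\delta x(0))=0$, because $\alpha$ is horizontal. So the image of $de$ lies in the annihilator of $K^\circ_{\lambda(t)}$. This annihilator contains $\D$ and has dimension $n+1-d<n$. Where the rank is constant, the two spaces therefore coincide. We obtain a proper submanifold whose tangent spaces contain $\D$, which is impossible for a bracket generating distribution.

\medskip
{\bf Case 2: $\dot c_\nu(0)>0$ for some $\lambda\in\mathcal O$ and $\nu\in K^\circ_\lambda$.} Fix $x=\pi\lambda$. The pairs $(\lambda,\nu)$ over $x$ with this property form a manifold $\Gamma$ of dimension $(n-1)+(d-1)$. We claim that if $(\lambda,\nu)$ and $(\tilde\lambda,\nu)$ belong to $\Gamma$, then $\lambda$ and $\tilde\lambda$ generate the same curve for small $t\geq0$. Granting this, the map $\Gamma\to\D^\perp_x$, $(\lambda,\nu)\mapsto\nu$, has fibers of dimension at most $d$. By the constant rank theorem $n+d-2\leq(n-k)+d$, so $k\leq2$, a contradiction.

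Let us prove the claim. Let $u,\tilde u$ be the two controls, which are smooth and of norm one. Let $\mu,\tilde\mu$ be the two transports of $\nu$. Then $h_0(\mu)=\rho$ and $h(\mu)=-\rho u$, where $\rho(0)=0$ and $\dot\rho(0)>0$; similarly for $\tilde\mu$. Put
$$m=1-u\cdot\tilde u=\tfrac12|u-\tilde u|^2 .$$
Equation~\eqref{adj} gives, with the controls frozen inside the brackets,
$$\mu([X_u,X_{\tilde u}])=\dot\rho\,m-\rho\,\dot u\cdot\tilde u,\qquad
\tilde\mu([X_{\tilde u},X_u])=\dot{\tilde\rho}\,m-\tilde\rho\,\dot{\tilde u}\cdot u .$$
Adding these and using $\dot{\tilde u}\cdot\tilde u=0$, we obtain
$$(\dot\rho+\dot{\tilde\rho})\,m+\rho\,\dot m
=\mu([X_u,X_{\tilde u}])-\tilde\mu([X_u,X_{\tilde u}])+(\tilde\rho-\rho)\,\dot{\tilde u}\cdot(u-\tilde u).$$
Since $[X_u,X_{\tilde u}]=[X_u,X_{\tilde u}-X_u]$, the right-hand side is at most $C|\mu-\tilde\mu|\,|u-\tilde u|$, the first distance being taken in coordinates on $T^*M$. By Gronwall's inequality, $|\mu-\tilde\mu|\leq C\int_0^t|u-\tilde u|$. Let $\varepsilon$ be small. At a maximum point of $m$ on $[0,\varepsilon]$ we have $\rho\dot m\geq0$ and $\dot\rho+\dot{\tilde\rho}\geq c>0$. Hence $c\max m\leq C\varepsilon\max m$, and $m$ vanishes on $[0,\varepsilon]$ when $\varepsilon$ is small enough.\qed
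\end{pf}

The set $\N^*$ may miss whole fibers, as the next example shows.

\medskip\noindent{\bf Example 2.} On $\R^4$ take $\D=\ker\omega$, where $\omega=dz-(t^2-x^2-y^2)^2dt$, with the metric $-dt^2+dx^2+dy^2$. The form $d\omega$ vanishes on the cone $t^2=x^2+y^2$. All lightlike geodesics from the origin are straight lines on this cone, and $\omega$ is a second lift of each of them.

\medskip
Let us call a short arc {\it regular} if its lift lies in $\N^*$. We identify covectors which differ by a positive factor and denote the quotient of $\N$ by $P\N$. Regular arcs form an open subset of the $(2n-1)$-dimensional manifold $P\N\times\R_+$, and their subarcs are regular.

\begin{lemma}\label{reg}
The map $E(\lambda,T)=(\pi\lambda,\pi\Phi^T\lambda)$ is a homeomorphism from the set of regular arcs onto an open subset $\Sigma^*$ of $\Sigma$. It is an immersion on an open dense set of regular arcs. Near the image of such an arc, $\Sigma$ is a smooth hypersurface in $M\times M$, and its conormal at $E(\lambda,T)$ is $(-\lambda,\Phi^T\lambda)$.
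\end{lemma}

\begin{pf}
The ends of a regular arc determine the curve and the lift, so $E$ is injective. Let $(p_j,q_j)\in\Sigma$ converge to $E(\lambda,T)$. Join $p_j$ to $q_j$ by causal curves and take their lifts $\mu_j$ with $|\mu_j(0)|=1$. Equation~\eqref{adj} and the condition $\mu(\dot\gamma)=0$ are affine in the control. Hence every subsequence has a further one converging uniformly to a causal curve with a lift. By uniqueness, this limit is the given arc with its lift, which stays away from $\D^\perp$. So for large $j$ the $\mu_j$ lie in $\N$ and define arcs converging to $(\lambda,T)$. These arcs are regular, and the first assertion follows.

A smooth injective map is an immersion on an open dense set. Finally, let $S$ be an optical function having the arc as a ray, with $dS=\lambda$ at the initial point. Then $S(y)-S(x)$ is non-negative on $\Sigma$ and vanishes at $E(\lambda,T)$. Its differential there is the conormal.\qed
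\end{pf}

\section{Existence of points of smoothness}

A smooth function $S$ with $dS\neq0$, defined near a point $x$, is called {\it adapted} if
$$S'\circ F=f\circ S$$
for a smooth function $S'$ with $dS'\neq0$ near $F(x)$ and a homeomorphism $f$ of intervals. The next lemma is a version of the classical rigidity of three-webs~\cite{DJ}. Its proof uses the standard methods of~\cite{Jar}.

\begin{lemma}\label{web}
Suppose that near $x$ the map $F$ takes the integral curves of a smooth field $Z$ to those of a smooth field $Z'$. Let $S_1,S_2$ be adapted functions with $dS_1\wedge dS_2\neq0$, $ZS_i\neq0$ and $Z'S_i'\neq0$. Then $f_1$ is a smooth diffeomorphism near $S_1(x)$.
\end{lemma}

\begin{pf}
Take coordinates $(s,\ell)$, where $s=S_1$ and $\ell$ consists of first integrals of $Z$, and similar coordinates on $M'$. Then $F(s,\ell)=(f_1(s),\Psi(\ell))$ with $\Psi$ continuous. The derivative of $S_2$ in some component $t$ of $\ell$ is not zero. Freezing the other components, we get
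$$f_2(A(s,t))=B(f_1(s),\Psi(t)),$$
where $A,B$ are smooth and $A_s$, $A_t$, $B_{s'}$ do not vanish. So $f_1(s)$ is a smooth function of $f_2(A(s,t))$ and $\Psi(t)$. The monotone function $f_2$ is differentiable almost everywhere. For each $s$ we can thus choose $t$ so that $f_2$ is differentiable at $A(s,t)$. Hence $f_1$ is differentiable everywhere, then so is $f_2$, and
$$\dot f_2(A(s,t))\,A_s(s,t)=B_{s'}(f_1(s),\Psi(t))\,\dot f_1(s).$$
If $\dot f_1(s)$ vanished, $f_2$ would be constant on an interval. Fixing $s$, we see that $\dot f_2$ is continuous and non-zero; fixing $t$, the same follows for $\dot f_1$. Therefore
$$\log|\dot f_1(s)|=\log|\dot f_2(A(s,t))|+\log|A_s(s,t)|-\log|B_{s'}(f_1(s),\Psi(t))| .$$
Integrate in $t$ against a smooth bump function of integral one. The first term on the right becomes smooth in $s$, as the substitution $a=A(s,t)$ shows. The last term becomes $C^m$ if $f_1$ is $C^m$. So $f_1\in C^m$ implies $f_1\in C^{m+1}$.\qed
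\end{pf}

\begin{lemma}\label{rank}
If $k\geq3$, then some regular arc is mapped by $F$ onto a short arc, and $k'\geq3$.
\end{lemma}

\begin{pf}
By Proposition~\ref{dense} there is a pair $(p,q)\in\Sigma^*$. For every $q_1\in\partial J^+(p)$ near $q$ we have $(p,q_1)\in\Sigma^*$. Apply Lemma~\ref{bony} to the closed set $J^+(F(p))$, and then Lemma~\ref{pmp}. For a dense set of these $q_1$, the image of the regular arc from $p$ to $q_1$ has a lift whose final value is not in $\D'^\perp$. So this image ends with a short arc, which proves the first assertion.

Suppose that $k'=2$. The lightlike geodesics of $M'$ are then the integral curves of the two fields $X_0'\pm X_1'$. Let $\gamma$ be a regular arc on $[0,T]$ whose image ends along such a curve $L$. Let $s$ be the least time with $F(\gamma[s,T])\subset L$, and assume that $s>0$. Take $s_1$ slightly greater than $s$, and a point $F(y)\in L$ slightly before $F(\gamma(s))$. The segment of $L$ from $F(y)$ to $F(\gamma(s_1))$ is short. Hence $(y,\gamma(s_1))$ lies in $\Sigma$, and if $y$ is close enough to $\gamma(s)$ it lies in $\Sigma^*$. The preimage of the segment is thus a regular arc containing $\gamma[s,s_1]$. The lift of $\gamma[s,s_1]$ is unique, so this arc continues $\gamma[s,s_1]$ backwards along $\gamma$. This contradicts the choice of $s$. Therefore $F(\gamma)\subset L$.

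It follows that, near $F(q)$, a dense subset of $\partial J^+(F(p))$ lies on the two lightlike geodesics from $F(p)$. Then so does all of this boundary near $F(q)$. But the boundary separates a small ball around $F(q)$, by Lemma~\ref{prec}. This is impossible, since $n\geq3$.\qed
\end{pf}

\begin{proposition}\label{gen}
If $k\geq3$, then $G$ is dense.
\end{proposition}

\begin{pf}
We may shrink $M$ at will, so it suffices to find one point of $G$. Call an arc {\it biregular} if it is regular and its image is regular. Take the short arc in $M'$ given by Lemma~\ref{rank} and move its initial covector slightly into $\N'^*$. The arc remains short, and its preimage remains regular because $\Sigma^*$ is open in $\Sigma$. A small initial piece of this preimage is biregular.

By Lemma~\ref{reg}, biregular arcs form an open set, which $E'^{-1}\circ(F\times F)\circ E$ maps homeomorphically onto an open set. Hence there is a non-empty open set $\mathcal B$ of biregular arcs such that $E$ is an immersion at each of them and $E'$ is an immersion at its image. Let $\mathcal O\subset P\N$ be the open set of covectors lying on biregular arcs. The lift of the image arc defines a homeomorphism $\Theta$ of $\mathcal O$ onto an open subset of $P\N'$, with $\pi'\circ\Theta=F\circ\pi$. Near $\pi\lambda$, the map $F$ takes the geodesic of $\lambda\in\mathcal O$ to the geodesic of $\Theta\lambda$.

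Take an arc of $\mathcal B$ from $p$ to $q$, with initial covector $\lambda$ and final covector $\eta$. In rank at least three, the covectors of a given direction are nowhere dense in a fiber of $P\N$. So we can choose $\xi\in\mathcal O$ over $p$ with $u(\xi)\neq u(\lambda)$ and $u(\Theta\xi)\neq u(\Theta\lambda)$. Let $\alpha(s)$ and $\alpha'(s')$ be the geodesics of $\xi$ and $\Theta\xi$. Then $F(\alpha(s))=\alpha'(f(s))$ for a homeomorphism $f$, and $\lambda(\dot\alpha(0))>0$. By Lemma~\ref{reg} and the implicit function theorem, near $(0,q)$ the condition $(\alpha(s),y)\in\Sigma$ is equivalent to $s=S(y)$. Here $S$ is smooth and $dS(q)$ is a positive multiple of $\eta$. In the same way $\alpha'$ gives a function $S'$, and $dS'(F(q))$ is a positive multiple of $\Theta\eta$. Since $F\times F$ preserves $\Sigma$, we have $S'\circ F=f\circ S$. Thus $S$ is adapted.

Keep $q$ fixed. The final covectors $\eta$ of the arcs of $\mathcal B$ ending at $q$ fill an open subset of the fiber of $P\N$. In rank at least three no open piece of a fiber of $\N$ lies in a hyperplane. So we can choose $\eta_0,\dots,\eta_n$ such that any $n$ of them are independent, and any $n$ of the $\Theta\eta_i$ are independent. Let $S_0,\dots,S_n$ be the corresponding adapted functions. In the coordinates $(S_1,\dots,S_n)$ and $(S_1',\dots,S_n')$ the map $F$ is the product of $f_1,\dots,f_n$. Lemma~\ref{web}, applied to the $i$-th coordinate fields and to the functions $S_i,S_0$, shows that each $f_i$ is a diffeomorphism. Hence $q\in G$.\qed
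\end{pf}

\section{Causal isomorphisms for distributions of rank $k\geq3$}

We now show that the nowhere dense set $M\setminus G$ is empty. The obstacle is that the lift in Lemma~\ref{supp} could reach $\D'^\perp$. This would force $F$ to have an infinite derivative, which we exclude by applying the same lemma to $F^{-1}$.

\begin{lemma}\label{exit}
Let $k\geq3$, and let $W$ be an open set not contained in $G$. Then there is a short arc in $W$ which starts outside $G$ and ends in $G$.
\end{lemma}

\begin{pf}
Otherwise a lightlike geodesic starting in the closed set $M\setminus G$ remains there as long as it stays in $W$. Near a point of $W\setminus G$ there are $k$ optical functions whose ray fields span $\D$. By Krener's theorem $W\setminus G$ has interior points, contrary to Proposition~\ref{gen}.\qed
\end{pf}

\begin{theorem}\label{main}
Let $F:M\to M'$ be a causal isomorphism of strongly causal sub-Lorentzian manifolds. If one of the two distributions has rank at least three, then the ranks are equal and $F$ is a smooth conformal diffeomorphism.
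\end{theorem}

\begin{pf}
By Lemma~\ref{rank} both ranks are at least three. By Lemma~\ref{curves} it suffices to prove that $G=M$. Suppose not. Let $A'\subset M'$ be the open set of initial points of short arcs ending in $G'$. By Lemma~\ref{exit} for $F^{-1}$, it is not contained in $G'$. Put $W=F^{-1}(A')$. By Lemma~\ref{exit} for $F$, there is a short arc $(\lambda_0,T)$ in $W$ which starts at a point $q\notin G$ and ends in $G$.

\medskip
{\bf Step 1.} Let $\gamma$ be any short arc in $W$ ending in $G$. Let $S$ be its optical function and $\mu'$ the lift of $F(\gamma)$ given by Lemma~\ref{supp}. We claim that $\mu'$ stays in $\N'$.

Suppose that $\mu'(t)\in\D'^\perp$ at a point $y'=F(y)$. Put $y_\varepsilon=e^{\varepsilon X_0}(y)$ for $\varepsilon>0$. Let $\theta=\theta(\varepsilon)$ be the duration of the image of this segment; it tends to zero with $\varepsilon$. In coordinates, $F(y_\varepsilon)-y'\in\D'_{y'}+O(\theta^2)$. So~\eqref{upper} yields
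$$c\,\varepsilon\leq S(y_\varepsilon)-S(y)\leq C\theta^2 .$$
On the other hand, $y'\in A'$. Since short arcs form an open set and $k'\geq3$, there are two short arcs from $y'$ which end in $G'$ and have different directions. Let $S'_1,S'_2$ be their optical functions. The differential of $S_1'+S_2'$ at $y'$ is positive on all non-zero vectors of the future cone. Applying~\eqref{upper} to $F^{-1}$, we get
$$c\,\theta\leq(S'_1+S'_2)(F(y_\varepsilon))-(S'_1+S'_2)(y')\leq C\varepsilon .$$
The two estimates are incompatible for small $\varepsilon$. The claim is proved.

\medskip
{\bf Step 2.} For $\lambda\in\N$ near $\lambda_0$, Step~1 shows that the image of the arc $(\lambda,T)$ is a lightlike geodesic arc. If $T'(\lambda)$ is its duration, its lift starts with
$$\Theta(\lambda)=\Phi'^{\,-T'(\lambda)}F_*\Phi^T\lambda,\qquad \pi'\circ\Theta=F\circ\pi .$$
The function $T'$ is continuous, because it is determined by the value of the time coordinate at $F(\pi\lambda)$.

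Let $\zeta$ and $\zeta'$ be submersions, defined near $\lambda_0$ and $\Theta\lambda_0$, whose fibers are the local trajectories of the flows. The local diffeomorphism $\Phi'^{\,-T'(\lambda_0)}F_*\Phi^T$ maps trajectories to trajectories, so we may arrange that $\zeta'\circ\Theta=\zeta$. A covector near $\lambda_0$ is determined by its trajectory and its base point. Hence $\Theta$ is injective. By invariance of domain it is a homeomorphism onto an open subset of $\N'$.

We can therefore choose $\lambda_1,\lambda_2$ over $q$ such that $\Theta\lambda_1$ and $\Theta\lambda_2$ have different directions. Extend them to smooth local sections $\lambda_i(x)$ of $\N$. The trajectories $\zeta'=\zeta(\lambda_i(x))$ project to curves $c_i(x,\cdot)$ which depend smoothly on $x$, and
$$F(x)=c_1(x,t_1(x))=c_2(x,t_2(x))$$
with continuous $t_1,t_2$. For $x=q$ the two curves have independent velocities at $F(q)$. By the implicit function theorem $t_1,t_2$ are smooth, and so is $F$ near $q$. The same argument applied to $\Theta^{-1}$ shows that $F^{-1}$ is smooth near $F(q)$. Thus $q\in G$, a contradiction.\qed
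\end{pf}

\section{Causal isomorphisms for distributions of rank $k=2$}

Let now $k=2$ and $n\geq3$. Then $k'=2$ by Theorem~\ref{main}. Put $X_\pm=X_0\pm X_1$, so that causal curves satisfy $\dot\gamma=aX_++(1-a)X_-$ with $0\leq a\leq1$. The lightlike geodesics are the integral curves of $X_+$ and $X_-$, which we call {\it leaves}. A first integral $S$ of $X_+$ with $X_-S>0$ is optical. We start with a well-known argument for rank two distributions, cf.~\cite{LS}.

\begin{lemma}\label{lip}
If a causal curve has a lift, then its control is Lipschitz on some subinterval.
\end{lemma}

\begin{pf}
For a word $I$ in the letters $\pm$, define $X_{\pm I}=[X_\pm,X_I]$ and $h_I(t)=\mu(t)(X_I)$, where $\mu$ is the lift. Since $\D$ is bracket generating, there is a shortest word $I$ with $h_I\not\equiv0$. If it has one letter, then on a subinterval the curve is a leaf. Otherwise $I=\pm J$ with $h_J\equiv0$, and~\eqref{adj} gives $ah_{+J}+(1-a)h_{-J}=0$ almost everywhere. In particular $h_{+J}h_{-J}\leq0$. On a closed subinterval where $h_I\neq0$ we obtain the Lipschitz function $a=h_{-J}/(h_{-J}-h_{+J})$.\qed
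\end{pf}

\begin{lemma}\label{leaves}
Every open set contains an open subset on which $F$ maps the leaves of $X_+$ and $X_-$ to those of $X_+'$ and $X_-'$, after renaming the latter if necessary.
\end{lemma}

\begin{pf}
Take a small elementary set carrying a first integral $S$ of $X_+$ with $X_-S>0$. Inside it take a flow box with coordinates $(s,\ell)$ and $X_+=\partial_s$. The ends of each leaf segment form a pair in $\Sigma$, so its image has a lift by Lemma~\ref{pmp}. For rational $s_1<s_2$ and an integer $j$, consider the set of $\ell$ for which the image of $[s_1,s_2]\times\{\ell\}$ has a $j$-Lipschitz control. These sets are closed by the Arzel\`a--Ascoli theorem, and by Lemma~\ref{lip} they cover all $\ell$. By Baire's theorem one of them contains an open ball $L$. On $F((s_1,s_2)\times L)$ the velocities of the image curves form a vector field $Z$, which is continuous, again by the Arzel\`a--Ascoli theorem.

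Suppose that $Z$ is timelike at a point $x'$, and hence nearby. The set
$$K=\{y':\ S(F^{-1}y')\geq S(F^{-1}x')\}$$
is closed near $x'$ and has $x'$ on its boundary. Causal curves starting in $K$ remain in $K$, and the image curves through points of $K$ remain in $K$ in both directions. So, if $\varphi$ has a local minimum on $K$ at a point near $x'$, then $d\varphi$ is non-negative on the future cone and vanishes on $Z$. It must then annihilate $\D'$, contrary to Lemma~\ref{bony}.

Thus $Z$ is lightlike, and by continuity it is one of the fields $X'_\pm$. Repeat the argument for $X_-$ inside the open set just found. The two image foliations are different because $F$ is injective.\qed
\end{pf}

\begin{proposition}\label{gen2}
The set $G$ is dense.
\end{proposition}

\begin{pf}
We work in an open set given by Lemma~\ref{leaves}. For small $t\in\R^n$ put
$$e_p(t)=e^{t_nZ_n}\circ\dots\circ e^{t_1Z_1}(p),$$
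where $Z_n=X_+$ and the $Z_j$ alternate between $X_+$ and $X_-$. The map $e_p$ has rank $n$ on an open dense set. Indeed, if the first $j<n$ flows give an immersion, then $Z_j$ is tangent to its image. So $Z_{j+1}$ is not tangent to any open piece of this image, and the next flow raises the rank on a dense set.

We have $F(e_p(t))=e'_{F(p)}(t')$, where $t\mapsto t'$ is a local homeomorphism and $t'_1$ depends only on $t_1$ and $p$. Choose $p_0$ and $t^0$ so that both $e_{p_0}$ and $e'_{F(p_0)}$ have rank $n$ at the corresponding points. For $p$ near $p_0$, the functions $S_p=t_1\circ e_p^{-1}$ are defined on a fixed neighborhood of $e_{p_0}(t^0)$. They are adapted, and $X_+S_p=0$, $X'_+S'_p=0$.

Suppose that $dS_p\wedge dS_{p_0}\equiv0$ for all these $p$. Since $n\geq3$, the function $S_p\circ e_p=t_1$ does not depend on $t_{n-1}$. Then neither does $S_{p_0}\circ e_p$. Hence $\tilde S=S_{p_0}\circ e^{t_n^0X_+}$ satisfies $X_-\tilde S=0$ at the points $e^{t^0_{n-1}Z_{n-1}}\circ\dots\circ e^{t^0_1Z_1}(p)$, which fill an open set. Also $X_+\tilde S=0$. So $\tilde S$ is locally constant, which is absurd.

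We have found, on an open set, two adapted first integrals $S_1,S_2$ of $X_+$ with independent differentials. Since the distributions are bracket generating, $X_-S_i\neq0$ and $X'_-S_i'\neq0$ on a smaller open set. By Lemma~\ref{web}, $f_1$ is smooth. Differentiating $S_1'\circ F=f_1\circ S_1$ along the leaves of $X_-$, we find that the graph of $F$ is invariant under the smooth vector field
$$(x,y)\mapsto\Big(X_-(x),\ \frac{\dot f_1(S_1(x))\,X_-S_1(x)}{X'_-S_1'(y)}\,X'_-(y)\Big).$$
Repeat the construction inside this open set with the signs exchanged. The graph is then also invariant under a smooth field lying over $X_+$. Consequently $F\circ e_p$ is smooth, and $F$ is smooth on an open set. In the image of this set the same argument gives an open set where $F^{-1}$ is smooth.\qed
\end{pf}

\begin{lemma}\label{all}
$F$ maps every leaf to a leaf.
\end{lemma}

\begin{pf}
Let $V$ be a small elementary set in a flow box of $X_+$. There are $n-1$ first integrals of $X_+$ with independent differentials and with $X_-S>0$ on $V$. Let $\gamma\subset V$ be a leaf segment ending in $G$. By Lemma~\ref{supp}, $F(\gamma)$ has $n-1$ lifts which are linearly independent at each time. They cannot all lie in $\D'^\perp$, whose rank is $n-2$. All of them are non-negative on the future cone, so their sum is a lift lying in $\N'$ at every time. Hence $F(\gamma)$ is a leaf segment. Every leaf segment in $V$ is a limit of segments ending in $G$. The same applies to $X_-$.\qed
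\end{pf}

\begin{theorem}\label{two}
Let $F:M\to M'$ be a causal isomorphism of strongly causal sub-Lorentzian manifolds of rank two and dimension $n\geq3$. Then $F$ is a smooth conformal diffeomorphism on an open dense set. This set contains every point $x$ with $[X_+,X_-](x)\notin\D$ and $[X'_+,X'_-](F(x))\notin\D'$. In particular, if both distributions are equiregular, for instance contact or left-invariant, then $F$ is a smooth conformal diffeomorphism of $M$ onto $M'$.
\end{theorem}

\begin{pf}
Let $U$ be the open set of the points $x$ described in the statement, and let $q\in U$. By Lemma~\ref{all} and continuity, we may assume that near $q$ the leaves of $X_\pm$ go to those of $X'_\pm$. In flow boxes of $X_+$ and $X'_+$ we have $F(s,\ell)=(\sigma(s,\ell),\Psi(\ell))$.

Suppose that the leaf of $X_+$ through $q$ meets $G$ inside the box. Then $\Psi$ is a diffeomorphism near $\ell(q)$. Let $b(s,\ell)\neq0$ and $b'(s',\ell')\neq0$ be the $\ell$-components of $X_-$ and $X'_-$. The map $\Psi$ takes the projections of the leaves of $X_-$ to those of the leaves of $X'_-$. Hence the vectors
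$$b'(\sigma(s,\ell),\Psi(\ell))\qquad\text{and}\qquad d\Psi(\ell)\,b(s,\ell)$$
are parallel. The bracket condition at $F(q)$ says that $s'\mapsto\R b'(s',\ell')$ is an immersion into the projective space. By the implicit function theorem $\sigma$ is smooth near $q$. The bracket condition at $q$ gives the same for $F^{-1}$. So $q\in G$.

The same holds for $X_-$. Thus the relatively closed set $U\setminus G$ is locally invariant under both flows. By Chow's theorem it is open, and by Proposition~\ref{gen2} it is empty.\qed
\end{pf}

The bracket condition cannot be dropped, and the threshold $k\geq3$ in Theorem~\ref{main} is sharp.

\medskip\noindent{\bf Example 3.} On two copies of $\R^3$ take the future-directed lightlike fields
$$X_+=\partial_x,\quad X_-=\partial_y+x^3\partial_z,\qquad\text{and}\qquad X'_+=\partial_x,\quad X'_-=\partial_y+x\,\partial_z .$$
The second structure is the sub-Lorentzian Heisenberg group. Up to parametrization, causal curves are the curves along which $x,y$ do not decrease and $dz=x^3dy$, respectively $dz=x\,dy$. Both manifolds are strongly causal, and $F(x,y,z)=(x^3,y,z)$ is a causal isomorphism. It is not a diffeomorphism along $x=0$. No conformal diffeomorphism exists at all, since only the second distribution is contact.

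\section{Isometries and anti-de Sitter space}

Every point of a sub-Lorentzian manifold has a neighborhood which is strongly causal as a manifold. Restricting a map to such neighborhoods gives a statement that allows closed timelike curves, as they occur on the anti-de Sitter group of~\cite{CMV}.

\begin{corollary}\label{loc}
Let $F$ be a homeomorphism between arbitrary sub-Lorentzian manifolds of dimension at least three. If $F$ and $F^{-1}$ map causal curves to causal curves, up to parametrization, then the conclusions of Theorems~\ref{main} and~\ref{two} hold.
\end{corollary}

For maps preserving the distance there are no exceptions in rank or dimension.

\begin{theorem}\label{iso}
Let $F:M\to M'$ be a bijection of strongly causal sub-Lorentzian manifolds such that $\tau'(F(p),F(q))=\tau(p,q)$ for all $p,q$. Then $F$ is a smooth diffeomorphism, and $dF$ maps $\D$ isometrically onto $\D'$, preserving the time orientation.
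\end{theorem}

\begin{pf}
By Theorem~\ref{top}, every point has an elementary neighborhood $V$ whose image $V'$ is elementary. Equip $V\times\R$ with the distribution $\D\oplus\R\partial_s$ and the metric $\langle\cdot,\cdot\rangle+ds^2$. This is a strongly causal manifold of rank $k+1\geq3$, and its causal relation is closed. For $p\neq q$ we have $(p,s)\leq(q,\tilde s)$ exactly when some causal curve from $p$ to $q$ has length at least $|s-\tilde s|$. Moving $q$ slightly along $X_0$ increases the length. So the causal relation is the closure of the set $\{|s-\tilde s|<\tau(p,q)\}$. The same is true for $V'\times\R$. Hence $F\times\mathrm{id}$ is a causal isomorphism, and by Theorem~\ref{main} it is a conformal diffeomorphism. It preserves the unit vector $\partial_s$, so the conformal factor is one.\qed
\end{pf}

Finally, let us turn to anti-de Sitter space. We identify the group $AdS=\SU(1,1)$ with $\SL(2,\R)$. The left-invariant fields $T,X$ of~\cite{CMV} then correspond to $e_++e_-$ and $e_+-e_-$, where
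$$e_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad e_-=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.$$
They form an orthonormal frame of the contact distribution $\D=\spn\{T,X\}$, with $T$ timelike. The universal cover $\widetilde{AdS}$ is strongly causal, because it is so for the ambient Lorentzian metric~\cite{HE}. Let $H\subset\widetilde{AdS}$ be the preimage of the normalizer of the diagonal subgroup of $\SL(2,\R)$.

\begin{theorem}
The causal automorphisms of the sub-Lorentzian manifold $\widetilde{AdS}$ are exactly the maps $g\mapsto agb$ with $a\in\widetilde{AdS}$ and $b\in H$. They form a four-dimensional group, and all of them are isometries.
\end{theorem}

\begin{pf}
Conjugation by a diagonal matrix multiplies $e_+$ and $e_-$ by reciprocal positive numbers, and conjugation by the matrix $e_++e_-$ exchanges them. So the listed maps are isometries preserving the time orientation.

Conversely, a causal automorphism $F$ is a conformal diffeomorphism by Theorem~\ref{two}. After composing with a right translation from $H$, we may assume that it preserves each of the two families of leaves. Write an element of $\SL(2,\R)$ as the pair of its columns $(v,w)$. The flow of $e_+$ is $(v,w+tv)$ and that of $e_-$ is $(v-tw,w)$. Thus the leaves of the first family are the fibers of the projection of $\widetilde{AdS}$ to the universal cover $P$ of $\R^2\setminus\{0\}$. The leaves of the second family project to the lifts of the lines $\det(\cdot,w)=1$, that is, of all lines missing the origin.

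So $F$ induces a diffeomorphism of $P$ preserving these lines. By continuity it maps all line segments to line segments, and hence is locally projective. Since $P$ is connected, it covers a single projective transformation $A$. This transformation maps $\R^2\setminus\{0\}$ onto itself, so it is linear. An element $(v,w)$ is determined by the point $v$ and the line through it. Therefore $F$ covers the map
$$(v,w)\mapsto(Av,\ Aw/\det A).$$
This map multiplies $e_+$ by $1/\det A$, so $\det A=\delta^2$ with $\delta>0$. It equals $g\mapsto(A/\delta)\,g\,\mathrm{diag}(\delta,\delta^{-1})$, and all its lifts have the stated form.\qed
\end{pf}

\end{document}
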